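# The maximum critical threshold value of simple games and of complete simple games

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical threshold value $\alpha$ measures how far a simple game is from being a weighted voting game. Freixas and Kurz conjectured that its maximum over simple games with $n$ players is $\lfloor n^2/4\rfloor/n$, and that its maximum over complete simple games has order $\sqrt n$. The best previous upper bounds were $n/4$ and $\sqrt n\ln n$. We prove both conjectures. For simple games we settle the remaining case of odd $n$ and characterize the extremal games. For complete simple games we also find the sharp constant: the maximum is $(\kappa+o(1))\sqrt n$, where $\kappa=\max_{x>0}(1-e^{-x})/\sqrt x=0.6381\ldots$

## 1. Introduction

A *simple game* on $N=\{1,\dots,n\}$ partitions the subsets of $N$ into *winning* and *losing* coalitions so that $N$ is winning, $\emptyset$ is losing, and supersets of winning coalitions are winning. Write $p(S)=\sum_{i\in S}p_i$ and
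$$Q=\{p\in\mathbb R^N_{\ge0}: p(W)\ge1\text{ for all winning }W\}.$$
The *critical threshold value*, introduced by Gvozdeva, Hemaspaandra and Slinko [2], is
$$\alpha=\min_{p\in Q}\ \max_{L\text{ losing}}p(L).$$
A game is a weighted voting game exactly when $\alpha<1$.

A game is *complete* if the players can be numbered so that replacing a member $j$ of a winning coalition by a non-member $i<j$ always gives a winning coalition. We always use such a numbering.

Let $c_{\mathcal S}(n)$ and $c_{\mathcal C}(n)$ be the maximum of $\alpha$ over simple games and over complete simple games with $n$ players. (The paper [1] uses $\max\{\alpha,1\}$ in place of $\alpha$, which does not affect the conjectures below.)

### Previous results

**Simple games.** Freixas and Kurz [1] proved $\lfloor n^2/4\rfloor/n\le c_{\mathcal S}(n)\le n/3$ for $n\ge4$ and conjectured that the lower bound is exact. Hof, Kern, Kurz and Paulusma [4] improved the upper bound to $2n/7$. Pashkovich [6] improved it to $n/4$; see also the joint paper [5]. This proves the conjecture in the form $\alpha\le n/4$ stated in [4], and determines $c_{\mathcal S}(n)$ for even $n$. For odd $n$, the conjectured bound $(n^2-1)/(4n)$ was known when all minimal winning coalitions have size two (Hof [3], as reported in [4]).

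**Complete simple games.** Freixas and Kurz [1] proved $c_{\mathcal C}(n)=\Omega(\sqrt n)$. They conjectured a matching upper bound and proved it for some subclasses. The best general upper bound was $\sqrt n\ln n$ [4, 5]. Removing the logarithm is posed as an open problem in [4, 5, 6].

### New results

**Theorem 1.** For every $n\ge1$,
$$c_{\mathcal S}(n)=\frac{\lfloor n^2/4\rfloor}{n}.$$
For $n=2k+1\ge5$, a game attains this value if and only if $N$ has a partition into two losing coalitions $A,B$ with $|A|=k$ and $|B|=k+1$ such that
$$\bigl|\{j\in B:\{i,j\}\text{ is winning for some }i\in S\}\bigr|>|S|\quad\text{for all nonempty }S\subseteq A. \tag{1}$$

Define
$$\kappa=\max_{0<x<1}\frac{x}{\sqrt{-\ln(1-x)}}=0.6381\ldots$$
After a change of variable, this is the constant in the abstract.

**Theorem 2.**

(a) Every complete simple game with $n$ players has $\alpha<\sqrt{2n}-1$.

(b) As $n\to\infty$,
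$$\kappa\sqrt n-O(n^{1/4})\ \le\ c_{\mathcal C}(n)\ \le\ \kappa\sqrt n+O(n^{1/3}).$$

Section 2 proves Theorem 1, building on Pashkovich's minimum-norm argument. Section 3 proves Theorem 2(a) with explicit weights. Sections 4–6 prove Theorem 2(b).

We write $x_+=\max\{x,0\}$. The characteristic vector of $S$ is $\mathbf 1_S$, and $\mathbf 1=\mathbf 1_N$. The norm $\|\cdot\|$ is Euclidean.

## 2. The exact maximum for simple games

Let $P$ be the convex hull of the vectors $\mathbf 1_{N\setminus L}$ with $L$ losing. The complement of a losing coalition meets every winning coalition, so $P\subseteq Q$. The following lemma is due to Pashkovich [6], and we include its short proof.

**Lemma 3.** If $z$ is the point of minimum norm of $P$, or of $Q$, then
$$\alpha\le \frac n4-\bigl\|z-\tfrac12\mathbf 1\bigr\|^2 .$$

*Proof.* In both cases $z\in Q$. By minimality and convexity, $\langle z,y\rangle\ge\|z\|^2$ for all $y\in P$. Hence every losing $L$ satisfies
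$$z(L)=z(N)-z(N\setminus L)\le z(N)-\|z\|^2=\frac n4-\bigl\|z-\tfrac12\mathbf 1\bigr\|^2.\qquad\square$$

For odd $n$, either minimum-norm point can equal $\frac12\mathbf 1$. We use parity to show that they cannot both be very close to it.

### Proof of Theorem 1

For even $n$, Lemma 3 gives $\alpha\le n/4$. Equality holds when the minimal winning coalitions form a perfect matching: then $p(N)\ge n/2$ for all $p\in Q$, and $N$ is the union of two losing coalitions. For $n=1$ we have $\alpha=0$.

Now let $n=2k+1\ge3$ and put
$$\beta=\frac{k(k+1)}n=\frac n4-\frac1{4n}.$$

**Lower bound and sufficiency.** Suppose that $A,B$ are as in the theorem, and let $p\in Q$. By (1) and Hall's theorem, for each $j\in B$ the set $N\setminus\{j\}$ splits into $k$ winning pairs. Thus $p(N)-p_j\ge k$. Averaging over $j\in B$ gives
$$p(A)+\frac{k}{k+1}\,p(B)\ge k,$$
so $\max\{p(A),p(B)\}\ge\beta$. Hence $\alpha\ge\beta$.

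Such games exist. Take the edges of the path $1,2,\dots,n$ as the minimal winning coalitions, and let $A$ be the set of even vertices.

**Upper bound and necessity.** Suppose that $\alpha\ge\beta$, with strict inequality if $n=3$. It suffices to deduce that $\alpha=\beta$ (a contradiction if $n=3$) and that the required partition exists.

Let $p$ and $q$ be the minimum-norm points of $Q$ and $P$, respectively. By Lemma 3,
$$\bigl\|p-\tfrac12\mathbf 1\bigr\|^2\le\frac1{4n},\qquad \bigl\|q-\tfrac12\mathbf 1\bigr\|^2\le\frac1{4n}, \tag{2}$$
with strict inequalities if $n=3$.

*Step 1: reduction to a graph.* By (2), $0<p_i<1$ for all $i$. By Cauchy–Schwarz, every three-element set $S$ satisfies
$$p(S)\ge\tfrac32-\sqrt3\,\bigl\|p-\tfrac12\mathbf 1\bigr\|>1.$$
So every winning coalition $W$ with $p(W)=1$ is a pair.

No nonnegativity constraint is tight at $p$. The Karush–Kuhn–Tucker conditions for minimizing $\frac12\|\cdot\|^2$ over the polyhedron $Q$ therefore give
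$$p=\sum_{e\in E(H)}\mu_e\mathbf 1_e,\qquad \mu_e>0, \tag{3}$$
where $H$ is a graph on $N$ whose edges $e$ are winning pairs with $p(e)=1$. Since all $p_i$ are positive, $H$ has no isolated vertex. Every losing coalition is an independent set of $H$.

*Step 2: $H$ is bipartite.* Suppose that $H$ has an odd cycle with vertex set $Z$. Every losing coalition omits at least $(|Z|+1)/2$ vertices of $Z$, so $q(Z)\ge(|Z|+1)/2$. By Cauchy–Schwarz,
$$\bigl\|q-\tfrac12\mathbf 1\bigr\|^2\ge\frac1{4|Z|}.$$
Now (2) forces $Z=N$. The equations $p(e)=1$ around this odd cycle give $p=\frac12\mathbf 1$, and every losing coalition has at most $k$ members. Hence $\alpha\le k/2<\beta$, a contradiction.

*Step 3: the value of $\alpha$.* Since $n$ is odd, $H$ has a component of odd order $d$. Let its sides be $A$ and $B$, with $|A|<|B|$. By connectivity, $p$ equals a constant $x$ on $A$ and $1-x$ on $B$. By (3), $p(A)=p(B)$, so $x=|B|/d$. Therefore
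$$\bigl\|p-\tfrac12\mathbf 1\bigr\|^2\ge\frac{(|B|-|A|)^2}{4d}\ge\frac1{4n}.$$
Lemma 3 now gives $\alpha=\beta$.

Moreover, (2) forces $d=n$, $|A|=k$ and $|B|=k+1$. Thus $H$ is connected, and $p$ equals $(k+1)/n$ on $A$ and $k/n$ on $B$.

*Step 4: the partition has the stated properties.* Let $S\subseteq A$ be nonempty, and let $\Gamma$ be its neighbourhood in $H$. By (3), $p(S)\le p(\Gamma)$, that is, $(k+1)|S|\le k|\Gamma|$. This proves (1).

For a losing coalition $L$,
$$p(L)=\sum_e\mu_e|e\cap L|\le\sum_e\mu_e=p(A)=\beta.$$
Equality requires $L$ to contain exactly one end of every edge of $H$. As $H$ is connected, this means $L\in\{A,B\}$.

Suppose that $A$ is winning, and put $p'=p+\varepsilon(\mathbf 1_A-\mathbf 1_B)$. Every constraint of $Q$ that is tight at $p$ comes from a pair with one player in $A$ and one in $B$. So $p'\in Q$ for small $\varepsilon>0$. We have $p'(B)<\beta$, and every losing $L\ne B$ has $p(L)<\beta$. Hence, for small $\varepsilon$, all losing $L$ have $p'(L)<\beta$. This contradicts $\alpha=\beta$.

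So $A$ is losing. The same argument with $A$ and $B$ exchanged shows that $B$ is losing. $\square$

## 3. Complete games: explicit weights

For a coalition $S$, write
$$S[i]=|S\cap\{1,\dots,i\}|.$$
Say that $T$ *dominates* $S$ if $T[i]\ge S[i]$ for all $i$.

In a complete game, a coalition $T$ that dominates a winning coalition $S$ is winning. Indeed, the $j$-th smallest element of $T$ is at most the $j$-th smallest element of $S$. Replacing the latter by the former for $j=1,\dots,|S|$ in turn gives a winning subset of $T$.

### Proof of Theorem 2(a)

Let $f(i)=\max\{L[i]:L\text{ losing}\}$. A winning coalition $W$ with $\min W=i$ has $|W|\ge f(i)+1$, since otherwise a losing coalition would dominate it. This observation is also the starting point of the bound in [4].

Put $k=\lceil\sqrt{2n}\rceil$ and
$$p_i=\frac{1+(k-1-f(i))_+}{k}.$$
If $W$ is winning and $\min W=i$, then
$$k\,p(W)\ge |W|+k-1-f(i)\ge k.$$
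So $p\in Q$.

If $L$ is losing, then $|L|\le n-1$, and its $j$-th smallest element $i$ has $f(i)\ge j$. Therefore
$$p(L)\le\frac{n-1}{k}+\frac1k\sum_{j\ge1}(k-1-j)_+=\frac nk+\frac{k-3}2<\sqrt{2n}-1.\qquad\square$$

## 4. Two tools for the sharp constant

### Duality

The following is a probabilistic form of the dual certificates in [1, Section 3].

**Lemma 4.** Let $t>0$. A simple game has $\alpha\ge t$ if and only if there are a random winning coalition $\mathbf W$ and a random losing coalition $\mathbf L$ with
$$t\,\Pr(i\in\mathbf W)\le\Pr(i\in\mathbf L)\qquad\text{for all }i\in N. \tag{4}$$

*Proof.* If (4) holds and $p\in Q$, then $\mathbb E\,p(\mathbf L)\ge t\,\mathbb E\,p(\mathbf W)\ge t$.

Conversely, by linear programming duality, $\alpha$ is the maximum of $\sum_Wx_W$ over $x,y\ge0$ satisfying $\sum_Ly_L=1$ and $\sum_{W\ni i}x_W\le\sum_{L\ni i}y_L$ for all $i$. Here $W$ ranges over winning coalitions and $L$ over losing ones. Take an optimal solution and use the distributions $x/\alpha$ and $y$. $\square$

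### An integral inequality

The function defining $\kappa$ tends to $0$ at both ends of $(0,1)$. Fix a maximizer $\lambda$ (numerically $\lambda\approx0.7153$), and put
$$\theta=1-\lambda,\qquad\Lambda=\ln(1/\theta).$$
The first-order condition and the definition of $\kappa$ give
$$2\theta\Lambda=\lambda,\qquad \kappa^{-2}=\frac{\Lambda}{\lambda^2}=\frac1{2\theta\lambda}. \tag{5}$$

**Lemma 5.** Let $U>0$. Let $M:(0,U]\to(0,\infty)$ be nondecreasing and let $g:(0,U]\to(0,1]$ be measurable. Suppose that
$$\int_0^U\frac{f(g(u))}{M(u)}\,du\le\int_0^1f(z)\,dz \tag{6}$$
for every continuous $f:[0,1]\to[0,\infty)$. Then
$$\int_0^U\Bigl(M(u)+\frac{U-u}{g(u)^2}\Bigr)du\ge\frac{U^2}{\kappa^2}.$$

*Proof.* Substitute $u=U(1-b)$, and put $h(b)=M(u)/U$ and $G(b)=g(u)$ for $0<b<1$. Then $h$ is bounded and nonincreasing, and (6) becomes $\int_0^1 f(G)/h\le\int_0^1f$. We must show that
$$\int_0^1\Bigl(h+\frac b{G^2}\Bigr)db\ge\kappa^{-2}.$$

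Define
$$\eta(b)=\frac b{\theta+\lambda b},\qquad \rho(b)=\frac{\lambda^2\eta(b)^2}{\theta},\qquad f(z)=\frac1{\theta\lambda^2}\Bigl(1-\frac\theta z\Bigr)_+^2,$$
with $f(0)=0$. The AM–GM inequality gives, pointwise,
$$\frac b{G^2}+\frac{\eta^2}b\ge\frac{2\eta}G,\qquad h\rho+\frac{f(G)}h\ge2\sqrt{\rho f(G)}\ge\frac{2\eta}\theta-\frac{2\eta}G.$$
Adding these, integrating, and using (6), we obtain
$$\int_0^1\Bigl(h\rho+\frac b{G^2}\Bigr)db\ \ge\ \frac2\theta\int_0^1\eta\,db-\int_0^1\frac{\eta^2}b\,db-\int_0^1f(z)\,dz. \tag{7}$$

We evaluate the integrals. By (5),
$$\int_\theta^1(1-\theta/z)^2\,dz=\lambda-2\theta\Lambda+\theta\lambda=\theta\lambda.$$
With $z=\theta+\lambda b$ we have $\eta=(1-\theta/z)/\lambda$. It follows that
$$\int_0^1f=\frac1\lambda,\qquad\int_0^1\rho=1,$$
$$\int_0^1\eta=\frac{\lambda-\theta\Lambda}{\lambda^2}=\frac1{2\lambda},\qquad \int_0^1\frac{\eta^2}b\,db=\frac{\Lambda-\lambda}{\lambda^2}=\kappa^{-2}-\frac1\lambda.$$
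So the right side of (7) equals $1/(\theta\lambda)-\kappa^{-2}=\kappa^{-2}$.

Finally, $h$ is nonincreasing and $\rho$ is increasing. Chebyshev's integral inequality gives
$$\int_0^1 h\rho\le\int_0^1 h\cdot\int_0^1\rho=\int_0^1 h,$$
which completes the proof. $\square$

## 5. The upper bound in Theorem 2(b)

**Proposition 6.** Let $K,r$ be positive integers and let $0<\delta<1$. Every complete simple game with $n$ players satisfies
$$\alpha\le\frac{\kappa}{1-\delta}\sqrt{n+\frac K\delta}+\frac nK+\frac Kr+r.$$

Taking $r=\lceil n^{1/3}\rceil$, $K=r^2$ and $\delta=n^{-1/6}$ for $n\ge2$ gives $\alpha\le\kappa\sqrt n+O(n^{1/3})$, as required.

*Proof.* We may assume $t:=\alpha>0$. Take $\mathbf W$ and $\mathbf L$ satisfying (4). Summing (4) over an initial segment gives
$$t\,\mathbb E\,\mathbf W[i]\le\mathbb E\,\mathbf L[i]\qquad(i\in N). \tag{8}$$
We will construct auxiliary weights $w$ for which $t\,\mathbb E\,w(\mathbf W)$ is at most about $n$ and at least about $t^2/\kappa^2$.

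**Step 1: consequences of completeness.** For a losing coalition $L$, define
$$s(L)=\max\{i\in N:L[i]\le K\},\qquad a(L)=\min\{i\in N:L[i]\ge r\},$$
with $a(L)=\infty$ if $|L|<r$. Put
$$m=\min_{L\text{ losing}}s(L),\qquad \ell(L)=L[m].$$
Then $\ell(L)\le K$ for every losing $L$.

Call a winning coalition $W$ *good* if $|W|\le K$ and $W[m]\le r$. By (8), $t\,\mathbb E|\mathbf W|\le n$ and $t\,\mathbb E\,\mathbf W[m]\le K$. Markov's inequality gives
$$t\Pr(\mathbf W\text{ is good})\ge t-\frac nK-\frac Kr. \tag{9}$$

Every good $W$ has the following two properties.

(i) $\min W\le m$.

(ii) If $L$ is losing and $a(L)\le\min W$, then $W[s(L)]\ge\ell(L)$.

Property (i) is trivial if $m=n$. If $m<n$, a losing coalition $L$ with $s(L)=m$ has $L[m]=K$. It would dominate $W$ if $\min W>m$, which is impossible.

For (ii), since $L$ does not dominate $W$, there is $j$ with $W[j]>L[j]$. Then $j\ge\min W\ge a(L)$, so $W[j]>L[j]\ge r\ge W[m]$. Hence $j>m$. Also $L[j]<W[j]\le K$, so $j\le s(L)$. Thus
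$$W[s(L)]\ge W[j]>L[j]\ge L[m]=\ell(L).$$

**Step 2: auxiliary weights.** For $j\in N$ put
$$\gamma_j=\delta+(1-\delta)\Pr(s(\mathbf L)<j),\qquad w_j=1/\gamma_j.$$
Since $\gamma_j\ge\Pr(s(\mathbf L)<j)$, we have
$$\Pr(j\in\mathbf L)\le\gamma_j+\Pr\bigl(j\in\mathbf L,\ j\le s(\mathbf L)\bigr).$$
The last term sums over $j$ to $\mathbb E\,\mathbf L[s(\mathbf L)]\le K$. As $w_j\le1/\delta$, inequality (4) yields
$$t\,\mathbb E\,w(\mathbf W)\le\mathbb E\,w(\mathbf L)\le n+\frac K\delta. \tag{10}$$

From now on, $L$ ranges over the losing coalitions with $\Pr(\mathbf L=L)>0$. Partition $(\delta,1]$ into half-open intervals $I_L$ of length $(1-\delta)\Pr(\mathbf L=L)$, placed from left to right in nondecreasing order of $s(L)$. The intervals with $s(L)\ge j$ have union $(\gamma_j,1]$. Therefore
$$w_j=1+\int_{\gamma_j}^1\frac{dz}{z^2}=1+\sum_{L:\,s(L)\ge j}\ \int_{I_L}\frac{dz}{z^2}.$$
Summing over $j\in W$ gives
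$$w(W)=|W|+\sum_LW[s(L)]\int_{I_L}\frac{dz}{z^2}.$$
By (ii), a good $W$ with $\min W=i$ thus satisfies
$$w(W)\ge\max_{L:\,a(L)\le i}\ell(L)+\sum_{L:\,a(L)\le i}\ell(L)\int_{I_L}\frac{dz}{z^2}, \tag{11}$$
where an empty maximum is $0$.

**Step 3: a second ordering of the losing coalitions.** For each $L$ with $\ell(L)>0$, take a left-open, right-closed interval $J_L$ of length $\ell(L)|I_L|$. Place these intervals consecutively, starting at $0$, in nondecreasing order of $a(L)$. Let their union be $(0,V]$.

Let $g:(0,V]\to(\delta,1]$ map each $J_L$ affinely and increasingly onto $I_L$. For continuous $f$ on $[\delta,1]$,
$$\int_{J_L}f(g(u))\,du=\ell(L)\int_{I_L}f(z)\,dz. \tag{12}$$
For $0<u\le V$ define
$$M(u)=\max\{\ell(L):J_L\cap(0,u]\ne\emptyset\},\qquad \Phi(u)=M(u)+\int_0^u\frac{dv}{g(v)^2},$$
and put $\Phi(0)=0$. Both functions are nondecreasing.

We have $M\ge\ell(L)$ on $J_L$, and the intervals $I_L$ are disjoint. By (12), hypothesis (6) therefore holds for every $U\in(0,V]$. Fubini's theorem and Lemma 5 give
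$$\int_0^U\Phi(u)\,du=\int_0^U\Bigl(M(u)+\frac{U-u}{g(u)^2}\Bigr)du\ge\frac{U^2}{\kappa^2}\qquad(0\le U\le V). \tag{13}$$

For $1\le i\le m$, the intervals $J_L$ with $a(L)\le i$ have union $(0,v_i]$, where
$$v_i=(1-\delta)\,\mathbb E\bigl[\ell(\mathbf L)\,\mathbf 1_{\{a(\mathbf L)\le i\}}\bigr].$$
By (12), inequality (11) says exactly that
$$w(W)\ge\Phi(v_i)\quad\text{for every good }W\text{ with }\min W=i. \tag{14}$$

**Step 4: combining the estimates.** For $0\le i\le m$ let
$$F_i=t\Pr(\mathbf W\text{ is good and }\min\mathbf W\le i),\qquad u_i=(1-\delta)(F_i-r)_+.$$
Then $u_0=0$ and $0\le u_i-u_{i-1}\le F_i-F_{i-1}$.

For $1\le i\le m$, every losing $L$ satisfies $L[i]\le r+\ell(L)\mathbf 1_{\{a(L)\le i\}}$. By (8),
$$F_i\le t\,\mathbb E\,\mathbf W[i]\le\mathbb E\,\mathbf L[i]\le r+\frac{v_i}{1-\delta}.$$
Hence $u_i\le v_i\le V$. Using (10), (14), the monotonicity of $\Phi$, and (13), we get
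$$n+\frac K\delta\ \ge\ \sum_{i=1}^m(F_i-F_{i-1})\Phi(v_i)\ \ge\ \sum_{i=1}^m(u_i-u_{i-1})\Phi(u_i)\ \ge\ \int_0^{u_m}\Phi\ \ge\ \frac{u_m^2}{\kappa^2}.$$

On the other hand, (i) and (9) give
$$u_m\ge(1-\delta)\Bigl(t-\frac nK-\frac Kr-r\Bigr).$$
The last two displays prove the proposition. $\square$

## 6. The lower bound in Theorem 2(b)

Let $k$ be a large integer and let $T=\lceil\sqrt k\rceil$. We assume that $k$ is large enough that $\lambda k\ge T$.

**The game.** Arrange the players, from strongest to weakest, in consecutive blocks
$$E_1,\ E_2,\ \dots,\ E_T,\ B_T,\ B_{T-1},\ \dots,\ B_1,\ R.$$
The block $R$ is padding and may have any size. The other sizes are
$$|E_j|=k,\qquad |B_j|=\Bigl\lceil\frac{\lambda k^2}{T-j\lambda}\Bigr\rceil\ge k.$$
A *generator of type $j$* consists of one player from $E_j$ and $k$ players from $B_j$. Declare a coalition winning if it dominates some generator.

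Adding a player, or replacing a player by an earlier one, does not decrease any count $S[i]$. Also, $N$ is winning and $\emptyset$ is losing. So this is a complete simple game.

**Some losing coalitions.** Put
$$L_j=E_j\cup B_1\cup\dots\cup B_{j-1}\quad(1\le j\le T),\qquad L_{T+1}=B_1\cup\dots\cup B_T.$$
Let $W$ be a generator of type $h$.

- If $h<j$, then up to the end of block $E_h$, the coalition $W$ has one player and $L_j$ has none.
- If $h\ge j$, then up to the end of block $B_h$, the coalition $W$ has $k+1$ players and $L_j$ has $k$.

Thus no $L_j$ dominates a generator, and all of them are losing.

**The certificate.** Let $\mathbf L=L_j$ with probability $\lambda/T$ for each $j\le T$, and let $\mathbf L=L_{T+1}$ with probability $1-\lambda$. To choose $\mathbf W$, pick a uniformly random type and then a uniformly random generator of that type.

For $i\in E_j$,
$$\lambda k\Pr(i\in\mathbf W)=\frac\lambda T=\Pr(i\in\mathbf L).$$
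For $i\in B_j$,
$$\lambda k\Pr(i\in\mathbf W)=\frac{\lambda k^2}{T|B_j|}\le1-\frac{j\lambda}T=\Pr(i\in\mathbf L).$$
For $i\in R$ both probabilities are zero. By Lemma 4, $\alpha\ge\lambda k$.

**The number of players.** Comparison with the integral of the increasing function $1/(1-x)$ gives
$$\sum_{j=1}^T\frac{\lambda/T}{1-j\lambda/T}\le\int_0^\lambda\frac{dx}{1-x}+\frac{\lambda}{T\theta}=\Lambda+\frac\lambda{T\theta}.$$
So the number of players outside $R$ is at most
$$T(k+1)+k^2\Bigl(\Lambda+\frac\lambda{T\theta}\Bigr)=\Lambda k^2+O(k^{3/2}).$$

Given a large $n$, take $k=\lfloor\sqrt{n/\Lambda}-Dn^{1/4}\rfloor$, where $D$ is a sufficiently large absolute constant. The number of players outside $R$ is then at most $n$, and we choose $R$ to make the total exactly $n$. Since $\lambda/\sqrt\Lambda=\kappa$,
$$c_{\mathcal C}(n)\ge\lambda k=\kappa\sqrt n-O(n^{1/4}).$$
This completes the proof of Theorem 2. $\square$
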